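# A short proof of the Miklavič–Terwilliger theorem on uniform posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miklavič and Terwilliger determined when the $R/L$ dependency structure of a bipartite $Q$-polynomial distance-regular graph is uniform or strongly uniform. We give a short elementary proof of their full theorem, including the three exceptional cases. It uses three-term recurrences and one application of the Cauchy–Schwarz inequality. It needs no parametrization by $q$ and $s^*$, no classification of $Q$-polynomial structures, and no representation theory of the Terwilliger algebra.

## 1. Introduction

### Setting

Let $\Gamma$ be a bipartite distance-regular graph with diameter $D\ge3$, valency $k\ge3$, distance function $\partial$ and adjacency matrix $A$. Its intersection numbers satisfy $b_i+c_i=k$, $c_0=b_D=0$ and $c_1=1$. Fix a $Q$-polynomial ordering $\theta_0=k,\theta_1,\dots,\theta_D$ of the eigenvalues, with primitive idempotents $E_0,\dots,E_D$, and write $\theta=\theta_1$.

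Let $\sigma_i=\theta_i^*/\theta_0^*$ be the normalized dual eigenvalues. We use the following basic facts [1, 7]. The numbers $\sigma_0=1,\sigma_1,\dots,\sigma_D$ are distinct. The normalized columns $\bar y$ of $E_1$ satisfy $\langle\bar y,\bar z\rangle=\sigma_{\partial(y,z)}$. Also
$$c_i\sigma_{i-1}+b_i\sigma_{i+1}=\theta\sigma_i\qquad(0\le i\le D).\tag{1}$$
In particular, $k\sigma_1=\theta\sigma_0$ and $k\sigma_{D-1}=\theta\sigma_D$.

Fix a vertex $x$, and let $V_i$ be the real span of the vertices at distance $i$ from $x$. Write $A=L+R$, where $LV_i\subseteq V_{i-1}$, $RV_i\subseteq V_{i+1}$ and $V_{-1}=V_{D+1}=0$. The theorem concerns the following form of Terwilliger's tridiagonal relation ([7, Part III, Lemma 5.4]; see also [6]).

**Fact A.** *There are real numbers $\beta,\gamma,\varrho$ such that*
$$\theta_{i-1}-\beta\theta_i+\theta_{i+1}=0,\qquad \sigma_{i-1}-\beta\sigma_i+\sigma_{i+1}=\gamma\qquad(1\le i\le D-1),\tag{2}$$
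*and, with $d_i=\sigma_{i-1}-\sigma_i$, the equation*
$$\bigl(d_i-(\beta+1)d_{i-1}\bigr)RL^2+(\beta+2)d_i\,LRL+\bigl(d_i-(\beta+1)d_{i+1}\bigr)L^2R=\varrho d_iL\tag{3}$$
*holds on $V_i$ for $1\le i\le D$. The $RL^2$ term is omitted for $i=1$, and the $L^2R$ term for $i=D$.*

The equations (3), each taken up to a nonzero factor, form the *$R/L$ dependency structure*. This structure is *uniform* if the equations can be scaled to the form
$$e_i^-RL^2+LRL+e_i^+L^2R=f_iL$$
so that the $D\times D$ tridiagonal matrix $U$ with rows $(e_i^-,1,e_i^+)$ has two properties:

- all subdiagonal entries are nonzero, or all superdiagonal entries are nonzero;
- the block $(U_{ij})_{r\le i,j\le p}$ is nonsingular for $1\le r\le p\le D$.

It is *strongly uniform* if, in addition, all subdiagonal and all superdiagonal entries are nonzero. These notions come from [9] and [6].

**Theorem** (Miklavič and Terwilliger [6]). *Consider the following cases.*

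- (i) *$\Gamma$ is the hypercube $H(D,2)$, $D$ is even, and $\theta_i=(-1)^i(D-2i)$ for all $i$.*
- (ii) *$\Gamma$ is the antipodal quotient $\overline H(2D,2)$, and $\theta_i=2D-4i$ for all $i$.*
- (iii) *$D=3$, $\Gamma$ has McFarland type $(1,t)$ for an integer $t\ge2$, and $(\theta_0,\theta_1,\theta_2,\theta_3)=(t(t+1),\,t,\,-t,\,-t(t+1))$.*

*In case (i) the $R/L$ dependency structure is not uniform. In cases (ii) and (iii) it is uniform but not strongly uniform. In all other cases it is strongly uniform.*

McFarland type $(1,t)$ means that $\Gamma$ is the incidence graph of a square $2$-$(t^2(t+2),\,t(t+1),\,t)$ design. Equivalently, $D=3$, $k=t(t+1)$ and $c_2=t$.

To name the graphs in (i) and (ii), once we have found their intersection numbers, we use a classical fact [1, §§4.3, 9.2].

**Fact B.** *Suppose $c_i=i$ for all $i<D$. If $k=D$, then $\Gamma\cong H(D,2)$. If $k=2D$ and $D\ge4$, then $\Gamma\cong\overline H(2D,2)$.*

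Facts A and B are standard background. For completeness, both are proved in the appendix.

### Previous work

The only earlier proof I know is the original one [6]. The later papers [10] and [11] treat a dual analogue and a converse problem. The proof in [6] relies on three substantial results:

1. Terwilliger's classification of the schemes with $q=-1$ [8], which handles $\beta=-2$.
2. Caughman's parametrization by real numbers $q,s^*$ with $|q|>1$ and $s^*q^i\ne1$ for $2\le i\le2D+1$ [3, 4].
3. Inequalities from Caughman's study of the Terwilliger algebra [2, Theorem 15.6], which exclude $s^*q=1$.

Five further cases are excluded from the parametrization. Their dual eigenvalues, coefficients and determinants are tabulated separately.

### What is new

The proof below uses none of these three results and no tables. It has three new steps.

- One formula gives all the required determinants, and a quadratic invariant decides when they can vanish.
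- One scalar $\tau$ controls every degeneracy when $\beta\ne-2$. A singular block forces $\tau=k$, a zero subdiagonal entry forces $\tau=k-1$, and a zero superdiagonal entry occurs exactly when $\tau=c_{D-1}$.
- The exceptional intersection arrays are derived directly from the recurrences.

The inequality in Lemma 1 is due to Curtin [5]. We include its proof.

## 2. Preliminary identities

Extend $\sigma_i$ to all $i\in\mathbb Z$ by the recurrence in (2), and put
$$d_i=\sigma_{i-1}-\sigma_i,\qquad s_i=d_i+d_{i+1}=\sigma_{i-1}-\sigma_{i+1}.$$
Both sequences satisfy $v_{i-1}+v_{i+1}=\beta v_i$. Hence
$$s_{i-1}+s_i=(\beta+2)d_i,\tag{4}$$
and (3) becomes
$$-s_{i-2}\,RL^2+(s_{i-1}+s_i)\,LRL-s_{i+1}\,L^2R=\varrho d_iL.\tag{5}$$
(For interior indices this form of the coefficients appears in [6].) Since $\sigma_0,\dots,\sigma_D$ are distinct, **the numbers $d_1,\dots,d_D$ and $s_1,\dots,s_{D-1}$ are nonzero.**

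We use a familiar invariant. If $v_{i-1}-\beta v_i+v_{i+1}=c$ for all $i$, then
$$(v_{i-1}+v_i)^2-c(v_{i-1}+v_i)-(\beta+2)v_{i-1}v_i\quad\text{is independent of }i.\tag{6}$$
Indeed, consecutive values differ by $(v_{i-1}-v_{i+1})(v_{i-1}-\beta v_i+v_{i+1}-c)=0$.

Since $b_i+c_i=k$, equation (1) can be written in two ways:
$$c_is_i=\theta\sigma_i-k\sigma_{i+1},\qquad b_is_i=k\sigma_{i-1}-\theta\sigma_i\qquad(0\le i\le D).\tag{7}$$
Adding the first at $i-1$ to the second at $i$ gives our main identity:
$$c_{i-1}s_{i-1}+b_is_i=(k+\theta)d_i\qquad(1\le i\le D).\tag{8}$$

At $i=1$ this says $k(k-1)s_1=k^2-\theta^2$. As $|\theta|\le k$ and $s_1\neq0$, we get $|\theta|<k$ and $s_1>0$. By (7), $b_2s_2=\theta s_1$. So (8) and (4) at $i=2$ give
$$(k+\theta)d_2=(\theta+1)s_1,\qquad b_2(\beta+2)d_2=(\theta+b_2)s_1.\tag{9}$$
Thus $\theta\ne-1$, and **$\beta=-2$ if and only if $\theta=-b_2$.** (Equation (9) also recovers Caughman's formula for $\beta$ [3].)

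**Lemma 1.** $(c_2-1)(b_2^2-\theta^2)\ge b_2(b_2-1)(c_2-2)$.

*Proof.* Put $\mu=c_2$, and take vertices $y,z$ at distance $2$. Apply Cauchy–Schwarz to $\bar y+\bar z$ and $\sum\bar w$, where $w$ runs over their $\mu$ common neighbours. After division by $4\mu^2$, this reads
$$1-\frac{k-1}{k}s_1=\frac{\theta^2}{k^2}\le\Bigl(1-\frac{s_1}2\Bigr)\Bigl(1-\frac{\mu-1}{\mu}s_1\Bigr).$$
Since $s_1>0$, it follows that $k(\mu-1)s_1\ge k\mu-2k+2\mu$. Substituting $k(k-1)s_1=k^2-\theta^2$ gives $(\mu-1)\theta^2\le b_2(k-2)$. Finally, $k-2=b_2(\mu-1)-(b_2-1)(\mu-2)$. ∎

## 3. The case $\beta=-2$

**Lemma 2.** *We have $\beta=-2$ if and only if case (i) holds.*

*Proof.* In case (i), $\theta=2-D=-b_2$, so $\beta=-2$.

Conversely, let $\beta=-2$. Then $\theta=-b_2$, so $k+\theta=c_2$. Also $b_2>1$, because $\theta\ne-1$. Lemma 1 now gives $c_2\le2$.

Put $n_i=c_{i-1}+c_i$. By (4) we have $s_{i-1}=-s_i$, so (8) reads
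$$(k-n_i)s_i=c_2d_i\qquad(1\le i\le D).$$
In particular $n_i\ne k$. For $i<D$, add the equations at $i$ and $i+1$ and divide by $s_i$. This gives $n_{i+1}-n_i=c_2$.

So the integers $n_i$ rise in steps of $c_2$ from $n_1=1$ to $n_D>k$, and they miss $k$. Hence $c_2\neq1$, and so $c_2=2$. Then $n_i=2i-1$, which gives $c_i=i$ for all $i$ and $k=c_D=D$. By Fact B, $\Gamma\cong H(D,2)$.

From $\theta_0=D$, $\theta_1=2-D$ and (2) we get $\theta_i=(-1)^i(D-2i)$. Since $\theta_D\ne\theta_0$, the diameter $D$ is even. ∎

## 4. Uniformity

**In Sections 4 and 5 we assume $\beta\ne-2$.** Define
$$\tau=\frac{k+\theta}{\beta+2}=\frac{b_2(\theta+1)}{\theta+b_2}\ne0,\tag{10}$$
where the two expressions agree by (9). By (4), the right side of (8) equals $\tau(s_{i-1}+s_i)$. Therefore
$$(b_i-\tau)s_i=(\tau-c_{i-1})s_{i-1}\qquad(1\le i\le D).\tag{11}$$

**Lemma 3.** *We have $\tau\notin\{k-1,k\}$ and $s_0\ne0$.*

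*Proof.* If $c_2\ge2$, then $|\theta|\le b_2$ by Lemma 1. So $\theta+b_2>0$, and (10) gives $\tau\le b_2\le k-2$.

If $c_2=1$, then $b_2=k-1$. By (10), $\tau=k-1$ would force $k=2$, and $\tau=k$ would force $\theta=-(k-1)^2<-k$. Both are impossible.

Now (11) at $i=1$ gives $\tau s_0=(k-1-\tau)s_1\ne0$. ∎

**Lemma 4.** *The $R/L$ dependency structure is uniform. It is strongly uniform if and only if $s_D\ne0$.*

*Proof.* Let $M$ be the $D\times D$ tridiagonal matrix with rows $(-s_{i-2},\,s_{i-1}+s_i,\,-s_{i+1})$, as in (5). Its diagonal entries are nonzero by (4), and dividing each row by its diagonal entry gives $U$.

The subdiagonal entries $-s_0,\dots,-s_{D-2}$ are nonzero, using Lemma 3 for $s_0$. Among the superdiagonal entries $-s_2,\dots,-s_D$, only the last can vanish. It remains to show that the blocks are nonsingular.

Fix $r$, and put $S_p=s_{r-1}+s_r+\dots+s_p$. We claim that
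$$\det(M_{ij})_{r\le i,j\le p}=s_rs_{r+1}\cdots s_{p-1}\,S_p.\tag{12}$$
This is immediate for $p=r$ and $p=r+1$. For larger $p$, expansion along the last row and induction give
$$s_r\cdots s_{p-2}\bigl[(s_{p-1}+s_p)S_{p-1}-s_pS_{p-2}\bigr]=s_r\cdots s_{p-1}S_p,$$
as claimed.

Suppose the determinant (12) is zero. Then $S_p=0$. This sum telescopes, so
$$\sigma_{r-2}+\sigma_{r-1}=\sigma_p+\sigma_{p+1}.$$
By (6) and $\beta\ne-2$, these two pairs also have the same product. Hence they are the same unordered pair. Since $\sigma_{r-1}\ne\sigma_p$, we get
$$\sigma_{r-1}=\sigma_{p+1},\qquad \sigma_{r-2}=\sigma_p.$$
As $\sigma_0,\dots,\sigma_D$ are distinct, this forces $p=D$ and $r=1$. So $\sigma_{D+1}=\sigma_0$ and $\sigma_{-1}=\sigma_D$.

The recurrence for $\sigma_i$ at $i=0$ and $i=D$ now gives
$$\sigma_D-\beta\sigma_0+\sigma_1=\sigma_{D-1}-\beta\sigma_D+\sigma_0.$$
Hence
$$(\beta+1)(\sigma_0-\sigma_D)=\sigma_1-\sigma_{D-1}=\frac\theta k(\sigma_0-\sigma_D).$$
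Thus $\theta=k(\beta+1)$, that is, $\tau=k$. This contradicts Lemma 3. ∎

## 5. The last coefficient

**Lemma 5.** *We have $s_D=0$ if and only if case (ii) or case (iii) holds.*

*Proof.* By (11) at $i=D$, we have $s_D=0$ if and only if $\tau=c_{D-1}$.

In case (ii), $\theta=2D-4$ and $b_2=2D-2$, so (10) gives $\tau=D-1=c_{D-1}$. In case (iii), $\theta=t$ and $b_2=t^2$, so $\tau=t=c_2$. In both cases $s_D=0$.

Conversely, suppose $s_D=0$, and put $u_i=s_i/s_{D-1}$. Then
$$u_D=0,\qquad u_{D-1}=1,\qquad u_{i-1}=\beta u_i-u_{i+1},\tag{13}$$
and $u_0,\dots,u_{D-1}$ are nonzero.

*Step 1: $u_0$ and $u_1$ are integers.* Put $g_i=\theta\sigma_i-k\sigma_{i+1}$, so that $g_i=c_is_i$ for $0\le i\le D$ by (7). Then $g_0=g_D=0$, and $g_{i-1}-\beta g_i+g_{i+1}$ is constant.

The sequence $g_i-g_{D-i}$ therefore satisfies the recurrence in (13) and vanishes at $i=D$. So it is a scalar multiple of $u_i$. It also vanishes at $i=0$, whereas $u_0\ne0$, so it is identically zero. Taking $i=1$ gives $s_1=c_{D-1}s_{D-1}$. Together with (11) at $i=1$, this yields
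$$u_1=c_{D-1}=\tau,\qquad k=1+u_0+u_1.\tag{14}$$

*Step 2: if $D=3$, then (iii) holds.* Put $t=c_2$. By (13) and (14), $\beta=u_1=\tau=t$ and $u_0=t^2-1$. So $k=t(t+1)$, and $t\ge2$ because $k\ge3$. Also $\theta=\tau(\beta+2)-k=t$. Then (2) gives $\theta_2=-t$ and $\theta_3=-t(t+1)$.

*Step 3: if $D\ge4$, then $\beta=2$.* By (6) and (13),
$$u_{i-1}^2-\beta u_{i-1}u_i+u_i^2=1\quad\text{for all }i.\tag{15}$$
Since $u_0,u_1$ are nonzero integers, $\beta$ is rational. By (13), the integer $u_1$ is the value at $\beta$ of a monic integer polynomial of degree $D-2$. Hence $\beta$ is an integer, and so is every $u_i$. Moreover $\beta\notin\{0,1,-1\}$, because $u_{D-2}=\beta$ and $u_{D-3}=\beta^2-1$ are nonzero.

Take $i=2$ in (11) and (15), and recall that $\tau=u_1$. This gives $u_1\equiv u_1^2\equiv1\pmod{u_2}$. Since $u_3=\beta u_2-u_1$, it follows that $u_2$ divides $u_3+1$.

Suppose $|\beta|\ge3$. Downward induction in (13) gives $|u_{i-1}|>2|u_i|$ for $i\le D$. In particular $u_3=1$ if $D=4$, and $|u_3|>2$ if $D>4$. Thus
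$$0<|u_3+1|\le2|u_3|<|u_2|,$$
contradicting the divisibility. As $\beta\ne-2$, we conclude that $\beta=2$.

*Step 4: if $D\ge4$, then (ii) holds.* Now $u_i=D-i$, so (14) gives $\tau=D-1$ and $k=2D$. Equation (11) becomes
$$(D+1-c_i)(D-i)=(D-1-c_{i-1})(D-i+1).$$
By induction, $c_i=i$ for $i<D$. By Fact B, $\Gamma\cong\overline H(2D,2)$. Finally $\theta=4\tau-k=2D-4$, and (2) gives $\theta_i=2D-4i$. ∎

## 6. Proof of the theorem

In case (i), $\beta=-2$ by Lemma 2. The coefficient of $LRL$ in (3) is then zero, so the structure is not uniform.

In every other case $\beta\ne-2$, again by Lemma 2. This includes (ii) and (iii), where $\theta>0$. The structure is then uniform by Lemma 4. By Lemmas 4 and 5, it fails to be strongly uniform exactly in cases (ii) and (iii). ∎

## Appendix: the two standard facts

**Proof of Fact A** (following Terwilliger [7]). Let $A^*$ be the diagonal matrix with $A^*_{yy}=\sigma_{\partial(x,y)}$. The $Q$-polynomial property gives $E_iA^*E_j=0$ for $|i-j|>1$ [7, Part I, Lemma 3.2]. By interpolation, choose a polynomial $\phi(\lambda)=\sum_n\phi_n\lambda^n$ of degree at most $D$ with
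$$\phi(\theta_{j-1})-\phi(\theta_j)=\theta_{j-1}\theta_j(\theta_{j-1}-\theta_j)\qquad(1\le j\le D).\tag{16}$$
Multiplying by $E_i$ on the left and $E_j$ on the right verifies that
$$A^2A^*A-AA^*A^2=\phi(A)A^*-A^*\phi(A).\tag{17}$$

Take a geodesic $x=x_0,x_1,\dots,x_D$. If $n=\deg\phi>3$, the $(x_0,x_n)$-entry of (17) is zero on the left and nonzero on the right. So $\deg\phi\le3$. As $\Gamma$ is bipartite, the $(x_0,x_2)$-entry gives $\phi_2=0$. The $(x_{i-2},x_{i+1})$-entry gives
$$\sigma_{i-1}-\sigma_i=\phi_3(\sigma_{i-2}-\sigma_{i+1})\qquad(2\le i\le D-1).$$
So $\phi_3\ne0$. Put $\beta+1=1/\phi_3$ and $\varrho=-\phi_1/\phi_3$. The last display says that $\sigma_{i-1}-\beta\sigma_i+\sigma_{i+1}$ is constant. Equation (16) becomes $\theta_{j-1}^2-\beta\theta_{j-1}\theta_j+\theta_j^2=\varrho$, and subtracting consecutive instances gives the other half of (2).

Equation (17) now reads
$$(\beta+1)(A^2A^*A-AA^*A^2)=(A^3-\varrho A)A^*-A^*(A^3-\varrho A).$$
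Substitute $A=L+R$ and take the part mapping $V_i$ to $V_{i-1}$:
$$(\beta+1)(-d_{i-1}RL^2+d_iLRL-d_{i+1}L^2R)=-d_i(RL^2+LRL+L^2R-\varrho L).$$
This is (3). ∎

**Proof of Fact B** (the covering argument for rectagraphs; compare [1, §4.3]). In both cases $c_2=2$ and $c_3=3$. So any two edges at a vertex lie in a unique quadrangle, and the geodesics between two vertices at distance $3$ form a $3$-cube. Any three edges $va,vb,vc$ lie in such a cube, namely the one between $c$ and the fourth vertex of the quadrangle on $va,vb$.

A *frame* is a vertex together with a labelling of its edges by $1,\dots,k$. Let $T_j$ move a frame along its edge $j$. That edge keeps its label, and each other edge passes its label to the opposite edge of the quadrangle it spans with edge $j$. The $T_j$ are involutions. They commute, as one sees inside the $3$-cube spanned by any three labelled edges.

Thus $\mathbb F_2^k$ acts on frames. Acting on one fixed frame and recording the vertex gives a covering map $\pi:H(k,2)\to\Gamma$.

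If $k=D$, the intersection numbers show that $\Gamma$ has $2^k$ vertices, so $\pi$ is an isomorphism.

If $k=2D$, then $\Gamma$ has $2^{k-1}$ vertices, so each fibre has two points. The map $\pi$ sends every ball of radius $D-1$ onto a ball of the same size $\sum_{i<D}\binom ki$, so it is injective on that ball. The two points of a fibre are therefore at distance more than $2D-2$. Their distance is even because $\Gamma$ is bipartite, so they are antipodal. Hence $\Gamma\cong\overline H(2D,2)$. ∎

## References

1. A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
2. J. S. Caughman IV, The Terwilliger algebras of bipartite $P$- and $Q$-polynomial schemes, *Discrete Math.* 196 (1999), 65–95.
3. J. S. Caughman IV, The parameters of bipartite $Q$-polynomial distance-regular graphs, *J. Algebraic Combin.* 15 (2002), 223–229.
4. J. S. Caughman IV, Bipartite $Q$-polynomial distance-regular graphs, *Graphs Combin.* 20 (2004), 47–57.
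5. B. Curtin, 2-homogeneous bipartite distance-regular graphs, *Discrete Math.* 187 (1998), 39–70.
6. Š. Miklavič and P. Terwilliger, Bipartite $Q$-polynomial distance-regular graphs and uniform posets, *J. Algebraic Combin.* 38 (2013), 225–242; arXiv:1108.2484.
7. P. Terwilliger, The subconstituent algebra of an association scheme, Parts I and III, *J. Algebraic Combin.* 1 (1992), 363–388, and 2 (1993), 177–210.
8. P. Terwilliger, $P$ and $Q$ polynomial schemes with $q=-1$, *J. Combin. Theory Ser. B* 42 (1987), 64–67.
9. P. Terwilliger, The incidence algebra of a uniform poset, in *Coding Theory and Design Theory, Part I*, IMA Vol. Math. Appl. 20, Springer, 1990, 193–212.
10. G. Monzillo, Dual bipartite $Q$-polynomial distance-regular graphs and dual uniform structures, *Electron. J. Combin.* 31(4) (2024), P4.32.
11. B. Fernández, R. Maleki, Š. Miklavič and G. Monzillo, On the $Q$-polynomial property of bipartite graphs admitting a uniform structure, arXiv:2503.02339.
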